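\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\La}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Gensyz}{Gensyz}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Fr}{Fr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
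\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmA}{Theorem \ref{t-radical}}
\newtheorem*{thmB}{Theorem \ref{t-geometry}}
\newtheorem*{thmC}{Theorem \ref{t-linear}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Generic Syzygy Schemes of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a vector space of dimension $g$ over a field of characteristic $\ell$. The generic syzygy scheme $\Gensyz_k(G)$ is defined by the equations $x\wedge\omega=0$, where $x\in G$ and $\omega\in\bigwedge^kG$. For $k\le2$ and over $\CC$, von Bothmer identified its components and proved that these equations generate a radical ideal. We decide for all $k$, $g$ and $\ell$ whether the ideal is radical. It fails to be radical precisely when $\ell>0$, $k\ge2\ell-2$ and $g\ge k+3$, with three exceptions. If $\ell=0$ or $\ell>k/2+1$, we show that $\Gensyz_k(G)$ is the union of a linear space and a projectively normal, arithmetically Cohen--Macaulay variety, and we give a formula for the terms of its minimal free resolution.
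\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The quadrics involved in a linear syzygy of a projective variety define a larger scheme, the syzygy scheme. These schemes have universal models. For a vector space $G$ of dimension $g$ put
\[
 \Gensyz_k(G)=\{(x,\omega)\mid x\wedge\omega=0\}\subset\PP\bigl(G^*\oplus\La^kG^*\bigr).
\]
By \cite[Theorem 3.4]{vB07}, the scheme of any $p$-th syzygy of rank $g=p+k+1$ arises from $\Gensyz_k(G)$ by taking a linear section and then a cone. The ideal $I$ generated by the coefficients of $x\wedge\omega$ is the $k$-th generic syzygy ideal.

For $p=1$ these schemes go back to Schreyer \cite{Sch91}, and Eusen and Schreyer described them for $k\le4$ in \cite{ES12}. The ideals with $p=1$ are also known from work of Huneke and Ulrich \cite{HU85} and Kustin \cite{Kus95}. For arbitrary $p$, von Bothmer treated $k\le2$ over $\CC$. His main theorem \cite[Theorem 6.1]{vB07} says that $\Gensyz_2(G)$ consists of a Grassmannian and a linear space, and that $I$ is reduced and saturated. Aprodu and Nagel \cite{AN07} used this decomposition to relate Koszul classes on curves to rank two bundles. The coordinate ring of $\Gensyz_k(G)$ is the symmetric algebra of a module of Koszul cycles. In this form it was studied by Herzog, Tang and Zarzuela \cite{HTZ03}, with results for $k=2$ and $k=g-2$.

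Here we remove the restrictions on $k$ and on the ground field. Let $\ell\ge0$ be the characteristic and $1\le k\le g-1$. Our main result is a complete classification.

\begin{thmA}
The $k$-th generic syzygy ideal of $G$ is radical, and hence saturated, if and only if either
\[
 \ell=0\quad\text{or}\quad k\le2\ell-3\quad\text{or}\quad g\le k+2,\tag{$*$}
\]
or $(\ell,k,g)$ is one of $(2,3,6)$, $(2,4,7)$, $(3,6,9)$.
\end{thmA}

For instance, von Bothmer's theorem holds in every odd characteristic, and it is false in characteristic $2$ for all $g\ge5$.

For general $k$ the Grassmannian is replaced by the closure $Y_k(G)$ of the set of points $(x,x\wedge\eta)$.

\begin{thmB}
Assume $(*)$. Then
\[
 \Gensyz_k(G)=Y_k(G)\cup\PP\bigl(\La^kG^*\bigr),
\]
and $I$ is the intersection of the ideals of these two varieties. The variety $Y_k(G)$ has dimension $g-1+\binom{g-1}{k-1}$ and is projectively normal and arithmetically Cohen--Macaulay. If $\ell=0$, its affine cone has rational singularities.
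\end{thmB}

Under the same assumption, Theorem \ref{t-resolution} expresses every term of the minimal free resolution of $I$ as a cohomology group on $\PP^{g-1}$. Behind these statements lies a result on symmetric powers.

\begin{thmC}
Let $M$ be the $k$-th syzygy module of the residue field of a polynomial ring in $g$ variables. All symmetric powers of $M$ have linear resolutions if and only if $(*)$ holds.
\end{thmC}

In characteristic zero our argument is short and uses only known tools. There $\Sym^dM$ is a summand of $M^{\otimes d}$, whose regularity is bounded by the method of Gruson, Lazarsfeld and Peskine \cite{GLP83}, see \cite{Cav07} and \cite{EHU06}. The geometry then follows by the technique of Kempf and Weyman \cite{Wey03}. Most of the work goes into the exact dependence on $\ell$. Since $d$ is unbounded, the argument with summands is not sufficient in any positive characteristic. We replace it by an argument that combines the homology of the symmetric groups \cite{CLM76}, \cite{CHN10} with a length estimate of Dold and Puppe \cite{DP61}. For $k=2$, a characteristic free regularity statement for the associated sheaves appears in \cite{GR22}, but sheaves do not detect the nilpotent elements that concern us.

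In Section \ref{s-powers} we translate the problem into one about local cohomology. Section \ref{s-large} treats the range $k\le2\ell-3$. In Section \ref{s-low} we construct complexes for $g-k\le4$, and in Section \ref{s-small} we use them to finish the classification. The last section describes $Y_k(G)$ and the resolution of $I$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Syzygy Ideals, Symmetric Powers and Regularity}\label{s-powers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work over an algebraically closed field $K$ of characteristic $\ell\ge0$. This is no restriction in Theorem \ref{t-radical}, because $I$ is defined over the prime field, which is perfect. We write $E=G^*$ and $m=g-k$, and we assume $k,m\ge1$. Projective spaces parametrize quotients, and $D$ denotes divided powers.

\begin{defn}
Let $S=\Sym(E\oplus\La^kE)$ be the ring of polynomial functions of $(x,\omega)\in G\oplus\La^kG$. It is bigraded by the degree $a$ in $x$ and the degree $d$ in $\omega$. The {\sl generic syzygy ideal} $I\subset S$ is generated by the coefficients of $x\wedge\omega$. We put $T=S/I$ and $\Gensyz_k(G)=\Proj T$. The {\sl main component} $Y_k(G)$ is the closure of the set of points $(x,x\wedge\eta)$ with $x\ne0$ and $\eta\in\La^{k-1}G$.
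\end{defn}

Let $A=\Sym E$, with irrelevant ideal $\mm$. The truncated Koszul complex
\[
 F_\bullet\colon\quad F_i=\La^{k+i}E\otimes A(-i),\qquad 0\le i\le m,
\]
resolves a module $M$. This is the $k$-th syzygy module of $A/\mm$, shifted so that it is generated in degree $0$. The relations of $M$ are the generators of $I$, so
\[
 T=\bigoplus_{d\ge0}\Sym^d_AM,\qquad T_{a,d}=(\Sym^dM)_a .
\]

On $\PP=\PP(E)=\PP^{g-1}$ let $\sR=\Omega^1(1)$, and let $\sM$ be the sheaf associated to $M$. The Koszul complex gives $\sM\cong(\La^{k-1}\sR)(1)$ and exact sequences of vector bundles
\begin{gather}
 0\to\La^k\sR\to\La^kE\otimes\sO\to\sM\to0,\label{e-left}\\
 0\to\sM\to\La^{k-1}E\otimes\sO(1)\to\La^{k-2}E\otimes\sO(2)\to\dots\to\sO(k)\to0.\label{e-right}
\end{gather}
Since $\det\sR=\sO(-1)$, we have $\sM^*\cong\La^m\sR$ and $(\La^k\sR)^*\cong(\La^{m-1}\sR)(1)$.

Let $Z\subset\PP\times(G\oplus\La^kG)$ be the total space of $\sO(-1)\oplus\sM^*$. Its fiber over a line $Kv\subset G$ is $Kv\oplus(v\wedge\La^{k-1}G)$. The second projection $\pi$ is proper and maps $Z$ onto the affine cone over $Y_k(G)$. It is an isomorphism over the locus $x\ne0$.

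\begin{lem}\label{l-nil}
The ideal $N=H^0_\mm(T)$ is the prime ideal of $Y_k(G)$ in $T$. The nilradical of $T$ is
\[
 N\cap\mm T=\bigoplus_{a\ge1,\,d\ge0}N_{a,d},\qquad N_{a,d}=H^0_\mm(\Sym^dM)_a .
\]
\end{lem}

\begin{proof}
$N$ is the kernel of the map
\begin{equation}\label{e-normal}
 \pi^*\colon T\to H^0(Z,\sO_Z)=\bigoplus_{a,d\ge0}H^0\bigl((\Sym^d\sM)(a)\bigr),
\end{equation}
whose target is a domain. This proves the first claim. The ideal $\mm T$ is also prime, since $T/\mm T=\Sym(\La^kE)$. So all nilpotent elements lie in $N\cap\mm T$. Conversely, if $f\in N\cap\mm T$, then $f^{n+1}\in\mm^nTf=0$ for large $n$.
\end{proof}

A finitely generated graded $A$-module $L$ is {\sl $i$-regular} if $H^j_\mm(L)_a=0$ whenever $a+j>i$. A module generated in degree $0$ has a linear resolution if and only if it is $0$-regular. If $L$ is $0$-regular, then
\begin{equation}\label{e-sheafreg}
 H^q(\widetilde L(a))=0\qquad\text{for } q\ge1 \text{ and } a+q\ge0.
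\end{equation}
By Lemma \ref{l-nil}, the ideal $I$ is radical as soon as all $\Sym^dM$ are $0$-regular. The next lemma is a variant of the one in \cite{GLP83}.

\begin{lem}\label{l-complex}
Let $C_0\leftarrow C_1\leftarrow\cdots$ be a complex of finitely generated graded $A$-modules in which $C_i$ is $i$-regular. Let $\sH_i$ be the sheaf associated to $H_i(C)$.
\begin{enumerate}
\item If $H^{i+j}(\sH_i(a))=0$ whenever $i\ge1$, $j\ge0$ and $a+j>0$, then $H_0(C)$ is $0$-regular.
\item Let $1\le s\le g-2$, and suppose that $\sH_i=0$ for all $1\le i\le g-1$ other than $s$ and $s+1$. Then for $a\ge1$ there is an exact sequence
\begin{multline*}
 H^{s-1}(\sH_s(a))\to H^{s+1}(\sH_{s+1}(a))\to H^0_\mm(H_0(C))_a\\
 \to H^s(\sH_s(a))\to H^{s+2}(\sH_{s+1}(a)).
\end{multline*}
\end{enumerate}
\end{lem}

\begin{proof}
Place $C_i$ in cohomological degree $-i$. The hypercohomology $\HH^n_\mm(C)_a$ is filtered by subquotients of the groups $H^{n+i}_\mm(C_i)_a$, so it vanishes for $a+n>0$. Let $\tau$ be the kernel of $C\to H_0(C)$. For $j\ge0$ and $a+j>0$ we obtain
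\[
 H^j_\mm(H_0(C))_a\cong\HH^{j+1}_\mm(\tau)_a\cong\HH^j(\PP,\widetilde\tau(a)).
\]
The second isomorphism holds because $\tau$ has no cohomology in degrees $\ge0$. The last group is filtered by subquotients of $H^{i+j}(\sH_i(a))$ with $i\ge1$, which gives (1).

For (2) take $j=0$. The sheaves $\sH_i$ with $i\ge g$ contribute neither to $\HH^0$ nor to $\HH^1$. So we may truncate $\widetilde\tau$ to a complex $\tau'$ that sits in a triangle $\sH_{s+1}[s+1]\to\tau'\to\sH_s[s]$. The long exact sequence of this triangle is the one we want.
\end{proof}

\begin{cor}\label{c-tensor}
All tensor powers $M^{\otimes d}$ are $0$-regular.
\end{cor}

\begin{proof}
Apply Lemma \ref{l-complex}(1) to $F_\bullet^{\otimes d}$. Its higher homology sheaves vanish, since $\sM$ is locally free.
\end{proof}

We will also need the following observation.

\begin{lem}\label{l-skew}
If $\ell\ne2$, then $H^0(\sR^{\otimes n}(1))\subset E^{\otimes n}\otimes E$ is the space of totally skew tensors.
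\end{lem}

\begin{proof}
Since $\sR=\ker(E\otimes\sO\to\sO(1))$, a tensor is a section if and only if, for each $i\le n$, it is killed by multiplying the $i$-th and the last factor into $\Sym^2E$. This says that it is skew under each transposition $(i,n+1)$, and these transpositions generate $\fS_{n+1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Large Characteristic}\label{s-large}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the computation of the homology of the symmetric groups by Nakaoka and by Dyer and Lashof. See \cite[Chapter I, Theorem 4.1]{CLM76}, applied to $S^0$, and \cite[Section 5]{CHN10} for the indexing used here.

\begin{thm}\label{t-nakaoka}
Let $\ell$ be an odd prime. Give $\bigoplus_dH_*(\fS_d,K)$ the product induced by the inclusions $\fS_d\times\fS_{d'}\subset\fS_{d+d'}$. It is the free graded commutative algebra on the class $\sigma\in H_0(\fS_1,K)$ and on certain classes
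\[
 \beta^{\epsilon_1}Q_{j_1}\cdots\beta^{\epsilon_t}Q_{j_t}\sigma\in H_*(\fS_{\ell^t},K),
 \qquad t\ge1,\ j_\nu\ge1,\ \epsilon_\nu\in\{0,1\}.
\]
Here $\beta$ lowers the degree by one. The operation $Q_j$ is defined on classes of degree $n\equiv j\pmod 2$ and sends them to degree $\ell n+j(\ell-1)$.
\end{thm}

In such a generator $j_t\ge2$, so $\beta^{\epsilon_t}Q_{j_t}\sigma$ has degree at least $2\ell-3$. Each further operation $\beta^\epsilon Q_j$ multiplies the degree by at least $\ell$. We only need the following consequence: the algebra is free over $K[\sigma]$, and modulo $\sigma$ it is spanned by classes in $H_i(\fS_{\ell e},K)$ with $i\ge e(2\ell-3)$.

\begin{lem}\label{l-filtration}
Let $\ell$ be an odd prime. There are functors $U_{i,e}$ from vector bundles to vector bundles, compatible with restriction to open sets, with the following properties.
\begin{enumerate}
\item For $i\ge1$ the sheaf $H_i(\fS_d,\sV^{\otimes d})$ has a filtration with quotients
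\[
 \Sym^{d-\ell e}\sV\otimes U_{i,e}(\sV),\qquad 1\le e\le i/(2\ell-3).
\]
\item For line bundles $\sL_1,\dots,\sL_n$ there is a decomposition
\[
 U_{i,e}(\sL_1\oplus\dots\oplus\sL_n)=\bigoplus_{\alpha\in\mathbb N^n,\ |\alpha|=e}
 U_{i,\alpha}\otimes\sL_1^{\ell\alpha_1}\otimes\dots\otimes\sL_n^{\ell\alpha_n}
\]
with vector spaces $U_{i,\alpha}$. The projection onto a partial sum of the $\sL_\nu$ induces the projection onto the summands with $\alpha$ supported there.
\end{enumerate}
\end{lem}

\begin{proof}
The algebra $H(\sV)=\bigoplus_{i,d}H_i(\fS_d,\sV^{\otimes d})$ contains $\Sym\sV$ as its part with $i=0$. Let $U_{i,e}(\sV)$ be the part of $H(\sV)/\sV\cdot H(\sV)$ of homological degree $i$ with $d=\ell e$. Shapiro's lemma and the K\"unneth formula give $H(\sV\oplus\sV')=H(\sV)\otimes H(\sV')$. For a line bundle we have $H(\sL)=\bigoplus_dH_*(\fS_d,K)\otimes\sL^d$.

Together with Theorem \ref{t-nakaoka} this proves (2). It also shows that $H(\sV)$ is locally free over $\Sym\sV$, and that $H(\sV)/\sV\cdot H(\sV)$ is the sum of the $U_{i,e}(\sV)$ with $i\ge e(2\ell-3)$. Moreover $U_{i,0}=0$ for $i\ge1$. To obtain (1), filter $H(\sV)$ by the $\Sym\sV$-submodules generated in degrees $d\le\ell e$.
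\end{proof}

The functor $U_{i,e}$ has degree $\ell e$, but each summand in (2) involves at most $e$ of the line bundles. This is what makes the following resolution short.

\begin{lem}\label{l-short}
There is an exact sequence
\[
 0\to U_{i,e}(\sM)\to\sU^0\to\dots\to\sU^{e(k-1)}\to0
\]
in which each $\sU^n$ is a direct sum of line bundles $\sO(b)$ with $b\ge0$.
\end{lem}

\begin{proof}
We follow \cite{DP61}. Write \eqref{e-right} as $0\to\sM\to\sT^0\to\dots\to\sT^{k-1}\to0$. The Dold--Kan correspondence turns $\sT^\bullet$ into a cosimplicial bundle with
\[
 \sK^n=\bigoplus_{J\subset\{1,\dots,n\},\ |J|\le k-1}\sT^{|J|}.
\]
Its $n$ codegeneracies $\sK^n\to\sK^{n-1}$ are the projections onto the summands with $\nu\notin J$, for $\nu=1,\dots,n$.

Locally on $\PP$ the map $\sM\to\sT^\bullet$ is a homotopy equivalence. Hence the map from the constant cosimplicial bundle $\sM$ to $\sK^\bullet$ is locally a cosimplicial homotopy equivalence, and every functor preserves this property. So the normalized complex $\sU^\bullet$ of $U_{i,e}(\sK^\bullet)$ resolves $U_{i,e}(\sM)$.

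By definition $\sU^n$ is the common kernel of the codegeneracies. Split each $\sT^{|J|}$ into line bundles, all of which have positive degree, and apply Lemma \ref{l-filtration}(2). It shows that $\sU^n$ is the sum of those summands for which the sets $J$ of the line bundles in the support of $\alpha$ cover $\{1,\dots,n\}$. There are at most $e$ such sets, each with at most $k-1$ elements. Hence $\sU^n=0$ for $n>e(k-1)$.
\end{proof}

\begin{prop}\label{p-large}
If $\ell=0$ or $k\le2\ell-3$, then $\Sym^dM$ is $0$-regular for all $d$.
\end{prop}

\begin{proof}
If $\ell=0$, then $\Sym^dM$ is a summand of $M^{\otimes d}$ and Corollary \ref{c-tensor} applies. If $\ell=2$, then $k=1$ and $M=\mm(1)$. Since $\mm$ is generated by a regular sequence, $\Sym^dM=\mm^d(d)$, which is $0$-regular.

Now let $\ell$ be odd. We use induction on $d$, the case $d=0$ being trivial. Let $P_\bullet$ be a resolution of $K$ by finitely generated free $K[\fS_d]$-modules, and put
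\[
 C=P_\bullet\otimes_{K[\fS_d]}M^{\otimes d}.
\]
Its terms are sums of copies of $M^{\otimes d}$ and are therefore $0$-regular. We have $H_0(C)=\Sym^dM$ and $\sH_i=H_i(\fS_d,\sM^{\otimes d})$. By Lemmas \ref{l-complex}(1), \ref{l-filtration}(1) and \ref{l-short} it suffices to show that
\[
 H^{i+j-n}\bigl((\Sym^{d-\ell e}\sM)(a+b)\bigr)=0
\]
whenever $j\ge0$, $a+j>0$, $b\ge0$, $e\ge1$, $i\ge e(2\ell-3)$ and $0\le n\le e(k-1)$. Under these conditions
\[
 i-n\ge e(2\ell-2-k)\ge1 .
\]
So $q=i+j-n$ satisfies $q\ge1$ and $a+b+q\ge0$. The group vanishes by induction and \eqref{e-sheafreg}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{First, Second and Third Syzygies}\label{s-low}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The scheme $\Gensyz_k(G)$ belongs to syzygies in step $p=m-1$. In this section we assume $m\le4$. Following Tate \cite{Tat57} and Weyman \cite{Wey79}, consider the $A$-algebra
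\[
 C=\Sym F_0\otimes\La F_1\otimes DF_2\otimes\La F_3\otimes DF_4 .
\]
Elements of $F_i$ have homological degree $i$ and {\sl weight} $1$. The differential $\partial$ of $F_\bullet$ extends to $C$ by the Leibniz rule and by $\partial(u^{(n)})=\partial(u)u^{(n-1)}$. The part $C^d$ of weight $d$ is a finite complex of free modules with $H_0(C^d)=\Sym^dM$, and $C^d_i$ is generated in degree $i$. So Lemma \ref{l-complex} applies to $C^d$.

Let $\sW$ be the image of $\widetilde F_3\to\widetilde F_2$. Thus $\sW=0$ for $m\le2$, $\sW=\sO(-3)$ for $m=3$, and $\sW=\sR^*(-3)$ for $m=4$. If $\ell>0$, we write $\Fr$ for the absolute Frobenius of $\PP$.

\begin{lem}\label{l-homology}
Let $\sH_i$ be the homology sheaves of $C^d$.
\begin{enumerate}
\item If $m\le2$, then $\sH_i=0$ for $i\ge1$, and $\Sym^dM$ is $0$-regular.
\item If $\ell>0$, then $\sH_{2\ell}\cong\sH_{2\ell+1}\cong\Sym^{d-\ell}\sM\otimes\Fr^*\sW$, and $\sH_i=0$ for all other $i$ with $0<i<4\ell$.
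\end{enumerate}
\end{lem}

\begin{proof}
Locally $\widetilde F_\bullet$ is the direct sum of $\sM$ and of isomorphisms of free modules in degrees $(1,0)$, $(2,1)$, $(3,2)$ and $(4,3)$. The construction of $C$ turns direct sums into tensor products. The pieces in degrees $(1,0)$, $(2,1)$ and $(4,3)$ give Koszul complexes $\Sym\otimes\La$ or $\La\otimes D$, which are exact in positive weight. The piece $\sW\to\sW$ in degrees $(3,2)$ gives a complex $D\sW\otimes\La\sW$.

Globally we have maps of complexes
\[
 (\sW\to\sW)\longleftarrow(\widetilde F_4\to\widetilde F_3\to\sW)\longrightarrow\widetilde F_\bullet .
\]
By the local description they induce an isomorphism
\[
 H_*(\widetilde C)\cong\Sym\sM\otimes H_*(D\sW\otimes\La\sW).
\]
With Lemma \ref{l-complex}(1) this proves (1).

The complex $D\sW\otimes\La\sW$ is the graded dual of the de Rham complex of $\Sym\sW^*$ over $\sO$. By the Cartier isomorphism \cite[Theorem 7.2]{Kat70}, this de Rham complex has cohomology $\Sym(\Fr^*\sW^*)\otimes\La(\Fr^*\sW^*)$, generated by the classes $u^\ell$ and $u^{\ell-1}du$ of weight $\ell$. Dually we find a copy of $\Fr^*\sW$ of weight $\ell$ in each of the homological degrees $2\ell$ and $2\ell+1$. All other homology of positive weight has weight at least $2\ell$, and hence degree at least $4\ell$.
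\end{proof}

Put $\sD_r=(\Sym^r\sM)^*=D^r(\La^m\sR)$, with $\sD_r=0$ for $r<0$.

\begin{cor}\label{c-sequence}
Let $m\in\{3,4\}$, $2\ell+2\le g\le4\ell$ and $a\ge1$. Put $c=g-1-2\ell$, $t=3\ell-g-a$ and
\[
 \sB=\begin{cases}\sD_{d-\ell}(t)&\text{if } m=3,\\
 \sD_{d-\ell}(t)\otimes\Fr^*\sR&\text{if } m=4.\end{cases}
\]
Then there is an exact sequence
\[
 H^{c-2}(\sB)\to H^c(\sB)\to(N_{a,d})^*\to H^{c-1}(\sB)\to H^{c+1}(\sB).
\]
\end{cor}

\begin{proof}
By Lemma \ref{l-homology}(2) we can apply Lemma \ref{l-complex}(2) with $s=2\ell$. We have $\sB=\sH_{2\ell}(a)^*\otimes\sO(-g)$, so the claim follows by Serre duality.
\end{proof}

\begin{lem}\label{l-cohomology}
Let $m\in\{3,4\}$ and $k\ge3$. For all $r$ the following hold.
\begin{enumerate}
\item $H^0(\sD_r(t))=H^1(\sD_r(t))=0$ for $t\le-1$, and $H^2(\sD_r(t))=0$ for $t\le-2$.
\item If $m=3$ and $\ell\ne2$, then $H^2(\sD_r(-1))=0$.
\item If $m=3$ and $\ell\ne2$, then $H^3(\sD_2)=0$.
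\item If $m=3$, then $H^1(\sD_2)\ne0$. If $m=4$, then $H^2(\sD_2(-1))\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sV=\La^{m-1}\sR=\Omega^{m-1}(m-1)$. The sequence \eqref{e-left} gives a Koszul resolution of $\Sym^r\sM$. Its dual is a right resolution of $\sD_r$ whose $s$-th term is a sum of copies of $(\La^s\sV)(s)$. So $H^q(\sD_r(t))$ vanishes provided that
\[
 H^{q-s}\bigl((\La^s\sV)(s+t)\bigr)=0\qquad\text{for }0\le s\le q.
\]
We check this for the pairs $(q,t)$ in (1) and (2). The case $s=0$ is clear, as $\dim\PP\ge5$. For $s=1$ we use that $\sV$ has no sections and that no twist of $\sV$ has $H^1$, since $2\le m-1\le g-2$. For $s=2$ we embed $\La^2\sV$ into $\sV\otimes\sV$, which lies in a sum of copies of $\sV$. So $\La^2\sV$ has no sections, and (1) follows.

For (2) we still need $H^0((\La^2\La^2\sR)(1))=0$. A section is an element of $H^0(\sR^{\otimes4}(1))$ that changes sign under the permutation $(13)(24)$. This permutation is even, so the section is zero by Lemma \ref{l-skew}.

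In (3) the bundle $\sD_2$ is a summand of $(\La^3\sR)^{\otimes2}$. This tensor square has no $H^3$, by Corollary \ref{c-tensor} for $k=4$ and \eqref{e-sheafreg}.

The bundle $\sD_2$ is defined over $\mathbb Z$, so by semicontinuity it suffices to prove (4) in characteristic zero. There $\Sym^2\La^3\sR$ has the Schur functor $S_{(2,1^4)}\sR$ as a summand, and $\Sym^2\La^4\sR$ has the summand $S_{(2,2,1^4)}\sR$. Bott's theorem \cite[Chapter 4]{Wey03}, applied to the weights $(0,2,1^4)$ and $(-1,2,2,1^4)$, gives
\[
 H^1\bigl(S_{(2,1^4)}\sR\bigr)=\La^6E,\qquad H^2\bigl((S_{(2,2,1^4)}\sR)(-1)\bigr)=\La^7E.
\]
These spaces are nonzero because $g\ge m+3$.
\end{proof}

For $m=3$ one degree of the local cohomology can be computed without any restriction on $g$. Let $\Gamma=\bigoplus_nKy^{(n)}$ be the divided power algebra in one variable, graded by $n$.

\begin{prop}\label{p-tor}
If $m=3$, then for all $j\ge0$
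\[
 H^j_\mm(\Sym^dM)_{3d-g}\cong\Tor^\Gamma_{g-j-2d}(K,K)_d .
\]
\end{prop}

\begin{proof}
Consider the subalgebra $C'=\Sym F_0\otimes\La F_1\otimes DF_2$ of $C$. Let $y\in\mm F_2$ be the image of a generator of $F_3=A(-3)$. Its divided powers are cycles and make $C'$ a complex of $\Gamma$-modules. The local splitting in the proof of Lemma \ref{l-homology} shows that $\widetilde C'$ has homology $\Sym\sM\otimes D\sW$. Locally this is the free $\Gamma$-module $\Sym\sM\otimes\Gamma$.

Let $P_\bullet$ be the minimal graded free resolution of $K$ over $\Gamma$, and let $C''$ be the total complex of $C'\otimes_\Gamma P_\bullet$. As a module
\[
 C''=\bigoplus_{s,n}C'\otimes\Tor^\Gamma_s(K,K)_n,
\]
where $\Tor^\Gamma_s(K,K)_n$ has weight $n$, homological degree $2n+s$ and internal degree $3n$. The differential of $C''$ has entries in $\mm$, and $H_0(C'')=T$. By the freeness just noted, $\widetilde C''$ has no higher homology.

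The weight $d$ part $L$ of $C''$ is therefore a finite free complex whose higher homology has finite length. Hence
\[
 H^j_\mm(\Sym^dM)\cong\HH^j_\mm(L)\cong H_{g-j}\bigl(H^g_\mm(L_\bullet)\bigr).
\]
The generators of $C'$ of weight $w$ have internal degree at most $2w$. So the generators of $L$ have degree at most $3d$, and those of degree $3d$ form the space $\bigoplus_s\Tor_s^\Gamma(K,K)_d$. Now $H^g_\mm(A(-b))_{3d-g}$ is zero for $b<3d$ and one dimensional for $b=3d$. Thus in degree $3d-g$ the complex $H^g_\mm(L_\bullet)$ has the term $\Tor_s^\Gamma(K,K)_d$ in position $2d+s$. Its differential is zero, because the differential of $L$ has entries in $\mm$.
\end{proof}

\begin{rem}\label{r-tor}
For $\ell>0$ we have $\Gamma=K[y_0,y_1,\dots]/(y_0^\ell,y_1^\ell,\dots)$ with $y_i=y^{(\ell^i)}$. The minimal generators and relations show that $\Tor_1^\Gamma(K,K)_{\ell^i}\ne0$ for all $i\ge0$ and that $\Tor_2^\Gamma(K,K)_\ell\ne0$.
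\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Small Characteristic}\label{s-small}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with the three exceptional cases. All of them have $m=3$.

\begin{prop}\label{p-exceptions}
If $(\ell,k,g)$ is $(2,3,6)$, $(2,4,7)$ or $(3,6,9)$, then $I$ is radical.
\end{prop}

\begin{proof}
Let $a\ge1$. In Corollary \ref{c-sequence} the pair $(c,t)$ is $(1,-a)$, $(2,-1-a)$ and $(2,-a)$ respectively. In each case $H^c(\sB)=H^{c-1}(\sB)=0$ by Lemma \ref{l-cohomology}(1) and (2). So $N_{a,d}=0$ for all $d$, and Lemma \ref{l-nil} applies.
\end{proof}

\begin{prop}\label{p-base}
Let $\ell>0$. The ideal $I$ is not radical in the following cases.
\begin{enumerate}
\item $m=3$ and $g=2\ell^i+1$ with $i\ge1$.
\item $m=3$, $g=2\ell+2$ and $\ell\ge3$.
\item $m=3$, $g=2\ell+3$ and $\ell\ge5$.
\item $m=4$ and $g=2\ell+4$.
\item $m=4$, $g=7$ and $\ell=2$.
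\end{enumerate}
\end{prop}

\begin{proof}
In each case we find a bidegree $(a,d)$ with $a\ge1$ and $N_{a,d}\ne0$.

For (1) and (2) use Proposition \ref{p-tor} with $j=0$ and Remark \ref{r-tor}. The bidegrees are $(\ell^i-1,\ell^i)$ and $(\ell-2,\ell)$.

For the other cases we use Corollary \ref{c-sequence}. In (3) take $(a,d)=(\ell-3,\ell+2)$. Then $c=2$ and $\sB=\sD_2$. By Lemma \ref{l-cohomology}(3) and (4) we have $H^1(\sB)\ne0$ and $H^3(\sB)=0$, so $N_{a,d}\ne0$.

In (4) take $(a,d)=(2\ell-3,\ell+2)$. Then $c=3$ and $t=-1-\ell$. The Frobenius pullback $0\to\Fr^*\sR\to\sO^g\to\sO(\ell)\to0$ of the Euler sequence gives
\[
 0\to\sB\to\sD_2(-1-\ell)^g\to\sD_2(-1)\to0 .
\]
By Lemma \ref{l-cohomology}(1) the middle term has no $H^1$ and no $H^2$, and the last term has no sections. So $H^1(\sB)=0$, while $H^3(\sB)$ contains $H^2(\sD_2(-1))\ne0$. Hence $N_{a,d}\ne0$.

In (5) take $(a,d)=(1,2)$. Then $c=2$, and $\sB$ is the kernel of a surjection $\sO(-2)^7\to\sO$. So $H^1(\sB)=K$ and $H^3(\sB)=0$, and again $N_{a,d}\ne0$.
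\end{proof}

To pass from these cases to all others, write $X(k,g)=\Spec T$.

\begin{lem}\label{l-retract}
Suppose that $X(k,g)$ is not reduced.
\begin{enumerate}
\item Then $X(k,g+1)$ is not reduced.
\item If $g-k=3$, then $X(k+3,g+3)$ and $X(k+5,g+5)$ are not reduced.
\end{enumerate}
\end{lem}

\begin{proof}
If a morphism $X'\to X$ of affine schemes has a section, then the coordinate ring of $X$ injects into that of $X'$. For (1), a projection $G\oplus K\to G$ and the inclusion of $G$ induce such a morphism and a section.

For (2) identify $\La^{g-3}G$ with $\La^3G^*$. The equations become $\iota_x\phi=0$, where $\phi$ is a $3$-form and $\iota$ is contraction. Let $G'=G\oplus V$ with $\dim V=3$ or $5$, and define $\phi_0\in\La^3V^*$ by
\[
 \phi_0=e_1\wedge e_2\wedge e_3\qquad\text{or}\qquad
 \phi_0=e_1\wedge(e_2\wedge e_3+e_4\wedge e_5).
\]
The map $v\mapsto\iota_v\phi_0$ is injective, so it has a left inverse $\rho\colon\La^2V^*\to V$. A $3$-form $\phi$ on $G'$ now defines a linear map
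\[
 \lambda_\phi\colon G'\to V,\qquad v\mapsto\rho\bigl((\iota_v\phi)|_V\bigr).
\]

Inside the scheme $\{\iota_x\phi=0\}$ for $G'$, let $X'$ be the affine open subscheme on which $\lambda_\phi|_V$ is invertible. Let $(x,\phi)$ be a point of $X'$ with values in any $K$-algebra. The kernel of $\lambda_\phi$ is the image of
\[
 s_\phi\colon G\to G',\qquad v\mapsto v-(\lambda_\phi|_V)^{-1}\lambda_\phi(v).
\]
It contains $x$, so $x=s_\phi(\bar x)$, where $\bar x$ is the component of $x$ in $G$. Therefore $\iota_{\bar x}(s_\phi^*\phi)=s_\phi^*(\iota_x\phi)=0$. So $(x,\phi)\mapsto(\bar x,s_\phi^*\phi)$ is a morphism $X'\to X(k,g)$. It has the section $(x,\phi)\mapsto(x,\phi+\phi_0)$, and hence $X'$ is not reduced.
\end{proof}

\begin{thm}\label{t-radical}
The $k$-th generic syzygy ideal of $G$ is radical, and hence saturated, if and only if either
\[
 \ell=0\quad\text{or}\quad k\le2\ell-3\quad\text{or}\quad g\le k+2,\tag{$*$}
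\]
or $(\ell,k,g)$ is one of $(2,3,6)$, $(2,4,7)$, $(3,6,9)$.
\end{thm}

\begin{proof}
Under $(*)$ all $\Sym^dM$ are $0$-regular by Proposition \ref{p-large} and Lemma \ref{l-homology}(1), so $I$ is radical by Lemma \ref{l-nil}. The three triples are covered by Proposition \ref{p-exceptions}.

Conversely let $\ell>0$, $k\ge2\ell-2$ and $m\ge3$. Suppose first that $m=3$, so that $g\ge2\ell+1$. By Lemma \ref{l-retract}(2), the set of those $g$ for which $I$ is not radical is stable under adding $3$ and $5$. By Proposition \ref{p-base} it contains
\begin{itemize}
\item for $\ell\ge5$ the numbers $2\ell+1$, $2\ell+2$, $2\ell+3$, and hence all $g\ge2\ell+1$;
\item for $\ell=3$ the numbers $7$, $8$, $12=7+5$, and hence all $g\ge7$ other than $9$;
\item for $\ell=2$ the numbers $5$, $9$, $10=5+5$, and hence all $g\ge5$ other than $6$ and $7$.
\end{itemize}
Lemma \ref{l-retract}(1) now settles all $m\ge3$, unless $(\ell,k)$ is $(2,3)$, $(2,4)$ or $(3,6)$. For these three pairs, parts (4) and (5) of Proposition \ref{p-base} show that $I$ is not radical when $m=4$. By Lemma \ref{l-retract}(1) the same holds for all $m\ge4$.
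\end{proof}

\begin{thm}\label{t-linear}
Let $M$ be the $k$-th syzygy module of the residue field of a polynomial ring in $g$ variables. All symmetric powers of $M$ have linear resolutions if and only if $(*)$ holds.
\end{thm}

\begin{proof}
We have seen that $(*)$ is sufficient, and that linear resolutions force $I$ to be radical. By Theorem \ref{t-radical} only the three exceptional triples remain. For them Proposition \ref{p-tor} gives $H^j_\mm(\Sym^\ell M)_a\ne0$ with $j=g-2\ell-1$ and $a=3\ell-g$. Since $a+j=\ell-1>0$, the module $\Sym^\ell M$ is not $0$-regular.
\end{proof}

\begin{example}
The smallest failure, $(\ell,k,g)=(2,2,5)$, can be checked by hand. The cubic
\[
 f=x_1(\omega_{23}\omega_{45}+\omega_{24}\omega_{35}+\omega_{25}\omega_{34})
\]
vanishes on the Grassmannian and on the linear space $x=0$. Consider the Petersen graph, whose vertices are the two element subsets of $\{1,\dots,5\}$, joined when they are disjoint. Its edges correspond to the $15$ monomials of bidegree $(1,2)$ in which each index occurs once. In this multidegree $I$ is spanned by the sums of the three edges at a vertex. Each such sum contains an even number of edges of the pentagon $23,45,12,34,15$, whereas $f$ contains exactly one. So $f\notin I$ in characteristic $2$.
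\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Main Component and the Resolution}\label{s-geometry}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thm}\label{t-geometry}
Assume $(*)$. Then
\[
 \Gensyz_k(G)=Y_k(G)\cup\PP\bigl(\La^kG^*\bigr),
\]
and $I$ is the intersection of the ideals of these two varieties. The variety $Y_k(G)$ has dimension $g-1+\binom{g-1}{k-1}$ and is projectively normal and arithmetically Cohen--Macaulay. If $\ell=0$, its affine cone has rational singularities.
\end{thm}

\begin{proof}
By Theorem \ref{t-radical} and Lemma \ref{l-nil} we have $N\cap\mm T=0$, which is the first assertion. The dimension is read off from the birational map $\pi$, since $\sM$ has rank $\binom{g-1}{k-1}$.

All $\Sym^dM$ are $0$-regular. So $H^1_\mm(\Sym^dM)_a=0$ for $a\ge0$, and the map \eqref{e-normal} is surjective. Thus $T/N=H^0(Z,\sO_Z)$, which is normal because $Z$ is smooth. By \eqref{e-sheafreg} the sheaf $\sO_Z$ has no higher cohomology. Hence $R\pi_*\sO_Z$ is the structure sheaf of the affine cone. For $\ell=0$ this says that the cone has rational singularities.

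If $k=1$ or $k=g-1$, then $Y_k(G)$ is the Segre variety $\PP^1\times\PP^{g-1}$ or a quadric, and both are arithmetically Cohen--Macaulay. Let $2\le k\le g-2$. The canonical bundle $\omega_Z$ is the pullback of
\[
 \sO(-g)\otimes\det(\sO(1)\oplus\sM)=\sO(b),\qquad b=1-g+\tbinom{g-2}{k-1}\ge-1 .
\]
So by \eqref{e-sheafreg} it has no higher cohomology either. By Grothendieck duality the dualizing complex of the cone is a shift of $R\pi_*\omega_Z$. It is concentrated in one degree, so the cone is Cohen--Macaulay.
\end{proof}

\begin{rem}
The linear space lies in $Y_k(G)$ if and only if $k=1$, or $k=g-1$, or $k=g-2$ with $g$ odd. Indeed, this happens exactly when every $\omega$ is divisible by a nonzero vector. The divisible $k$-vectors form a set of dimension at most $g-1+\binom{g-1}{k-1}$, which is less than $\binom gk$ for $2\le k\le g-3$. For $k=g-2$ the condition says that every alternating $2$-form on $G$ is degenerate.
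\end{rem}

\begin{example}
The variety $Y_2(G)$ is the Grassmannian of \cite[Theorem 6.1]{vB07}. For $k=3$ and $\ell=0$, a general pure spinor in $\La^{\mathrm{odd}}G$ has the form $x\wedge\exp(\eta)$ with $\eta\in\La^2G$. It is determined by its components $x$ and $x\wedge\eta$. So $Y_3(G)$ is a birational linear projection of the spinor variety of dimension $\binom g2$. For $g=5$ compare \cite{ES12}.
\end{example}

We now turn to the resolution of the whole scheme. We apply the technique of \cite[Chapter 5]{Wey03} to the ideal $\mm T$ instead of the ring $T$.

\begin{thm}\label{t-resolution}
Assume $(*)$ and let $i\ge1$. Then $\Tor_i^S(S/I,K)_{a,d}$ vanishes unless $a,d\ge1$, and in that case
\[
 \Tor_i^S(S/I,K)_{a,d}\cong
 H^{a+d-i-1}\Bigl(\PP^{g-1},\ \La^{a-1}\sR\otimes\La^d\bigl(\La^k\sR\bigr)\otimes\sO(1)\Bigr).
\]
\end{thm}

\begin{proof}
The parts of $S$ and $T$ with $d=0$ both equal $A$, so there are no syzygies with $d=0$. The groups $\Tor_i^S(T/\mm T,K)=\La^iE$ live in $d=0$. For $d\ge1$ we may therefore replace $T$ by $\mm T$.

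Since all $\Sym^dM$ are $0$-regular, we have
\[
 \mm T=\bigoplus_{a\ge1,\,d\ge0}H^0\bigl((\Sym^d\sM)(a)\bigr)=H^0\bigl(Z,\sO_Z\otimes\sO_\PP(1)\bigr),
\]
and the higher cohomology vanishes. By \eqref{e-left}, the sheaf $\sO_Z$ is resolved by the Koszul complex $\La^\bullet(\sR\oplus\La^k\sR)\otimes S$, where $\sR$ has bidegree $(1,0)$ and $\La^k\sR$ has bidegree $(0,1)$. Its differential becomes zero after tensoring with $K$ over $S$. The projection formula gives
\[
 \Tor_i^S(\mm T,K)\cong\bigoplus_nH^{n-i}\Bigl(\La^n\bigl(\sR\oplus\La^k\sR\bigr)\otimes\sO(1)\Bigr),
\]
with $\sO(1)$ in bidegree $(1,0)$. The claim is the part of bidegree $(a,d)$.
\end{proof}

\begin{cor}
Assume $(*)$ and $\ell\ne2$. The space of $p$-th linear syzygies of $\Gensyz_k(G)$ is
\[
 \La^{p+k+1}G^*\quad\text{if $k$ is even},\qquad
 \bigoplus_{d=1}^{p+1}\La^{p+2+d(k-1)}G^*\quad\text{if $k$ is odd}.
\]
In particular, for even $k$ the Koszul subcomplex found in \cite[Proposition 3.2]{vB07} is the whole linear strand.
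\end{cor}

\begin{proof}
Take $i=p+1$ and $a+d=p+2$ in Theorem \ref{t-resolution}. We obtain the sections of a subbundle of $\sR^{\otimes n}(1)$ with $n=a-1+dk$. By Lemma \ref{l-skew} these are the totally skew tensors in $E^{\otimes(n+1)}$ that change sign when two of the $d$ blocks of length $k$ are exchanged. If $d=1$ or $k$ is odd, all totally skew tensors qualify. Otherwise only zero does.
\end{proof}

Outside the range $(*)$ the main component can be badly behaved even when $I$ is radical. For $(\ell,k,g)=(2,3,6)$, Proposition \ref{p-tor} gives $H^1_\mm(\Sym^2M)_0\ne0$. So the finite birational extension $T/N\subset H^0(Z,\sO_Z)$ is strict, and $Y_3(G)$ is not projectively normal. We leave the following open.

\begin{question}
For which triples $(\ell,k,g)$ outside the range $(*)$ is $Y_k(G)$ projectively normal, and for which is it arithmetically Cohen--Macaulay?
\end{question}

\end{document}
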